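# Estimating Gromov–Wasserstein distances with arbitrary exponents – a sup-norm approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rate at which a Gromov–Wasserstein distance can be estimated from two samples is known for polynomial distortion costs. We determine it for all exponents $p,q\ge1$, which includes the original distance of Mémoli. If one of the two spaces is a bounded subset of $\mathbb R^d$ and $d>2\min\{p,2\}$, the error of the empirical estimate is of order $n^{-\min\{p,2\}/d}$, whatever the other compact metric space is. No estimator attains a better exponent. In low dimension we obtain the parametric rate, a limit law given by the minimum of a Gaussian process over an extremal set, and a bootstrap test for relevant differences.

**Keywords:** Gromov–Wasserstein distance, sample complexity, Banach spaces, extremal sets, relevant hypotheses, bootstrap

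**AMS Subject Classification:** 62G20, 60F05, 49Q22

## 1 Introduction

Shapes, networks and point clouds often have to be compared although they do not live in a common space. The Gromov–Wasserstein distances of Mémoli (2011) and Sturm (2023) serve this purpose, because they use only the distances within each object. For probability measures $\mu,\nu$ on compact metric spaces $(\mathcal X,\rho_{\mathcal X})$, $(\mathcal Y,\rho_{\mathcal Y})$ and exponents $p,q\ge1$, let
$$
D(\mu,\nu)=\min_{\pi\in\Pi(\mu,\nu)}\iint\big|\rho_{\mathcal X}(x,x')^q-\rho_{\mathcal Y}(y,y')^q\big|^p\,d\pi(x,y)\,d\pi(x',y'),\tag{1.1}
$$
where $\Pi(\mu,\nu)$ is the set of couplings. The distance is $D^{1/p}$, and Mémoli's definition corresponds to $q=1$. In practice $D=D(\mu,\nu)$ is estimated by $\hat D=D(\mu_m,\nu_n)$, where $\mu_m$ and $\nu_n$ are the empirical measures of independent i.i.d. samples $X_1,\dots,X_m\sim\mu$ and $Y_1,\dots,Y_n\sim\nu$.

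The accuracy of $\hat D$ is hard to analyse because (1.1) is a non-convex quadratic problem without a Kantorovich dual. Zhang et al. (2024) found the rate for $p=q=2$ on Euclidean spaces by expanding the cost as a polynomial, which left the problem of general exponents open. No finite expansion exists for the original distance with $q=1$.

In this paper we solve this problem. Let $\mathcal X\subset\mathbb R^d$, put $\kappa=\min\{p,2\}$ and define
$$
r_n=\begin{cases}n^{-1/2}&\text{if } d<2\kappa,\\ n^{-1/2}\log n&\text{if } d=2\kappa,\\ n^{-\kappa/d}&\text{if } d>2\kappa.\end{cases}\tag{1.2}
$$
We prove that $\mathbb E|\hat D-D|\lesssim r_m+r_n$ for every finite-dimensional $\mathcal Y$, and that this is sharp apart from the logarithm at $d=2\kappa$. For $d<2\kappa$ we also derive the limit law and test the *relevant* hypotheses
$$
H_0^\Delta: D\le\Delta\qquad\text{versus}\qquad H_1^\Delta: D>\Delta\tag{1.3}
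$$
for a given threshold $\Delta>0$.

The strategy comes from the work of Dette and Kokot (2020) on covariance operators. They regard a second-order statistic as a random element of a space $C(T)$ and measure it in the sup-norm. Its limit is then read off on an extremal set, and an estimate of this set calibrates a multiplier bootstrap. For (1.1) the obstacle is to find a suitable $T$. We obtain it from a fixed point argument, which bounds the difference of two quadratic transport values by that of two linear ones.

Section 2 constructs $T$ and states a central limit theorem in $C(T)$. Upper and lower bounds for the rate are given in Section 3. Section 4 contains the limit law and the test, and all proofs are collected in Section 5.

### 1.1 Related literature

For linear optimal transport, rates go back to Dudley (1969). Chizat et al. (2020) and Manole and Niles-Weed (2024) showed that smooth costs give the faster rate $n^{-2/d}$. Hundrieser, Staudt and Munk (2024) proved that the simpler of the two measures determines the rate. We borrow two of their devices, the transfer of entropy by conjugation and the smoothing of a Hölder cost to a semiconcave one. Limit laws in low dimension are due to Hundrieser, Klatt, Munk and Staudt (2024).

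The closest earlier work is that of Zhang et al. (2024), who obtain (1.2) for $p=q=2$ with $d$ the smaller of two Euclidean dimensions. Kato and Wang (2025) treat unbounded supports, and Paliy (2026) extends the upper bound to even integers $p$ and $q$. Rioux, Goldfeld and Kato (2024) derive limit laws for the quadratic distance in the discrete, semi-discrete and entropic cases. These results use finite-dimensional representations of the cost. Houry, Feydy and Vialard (2026) replace them by Hilbert space embeddings for $p=2$, with a view to computation. For general exponents, the triangle inequality gives a bound of order $n^{-1/\max\{d,d'\}}$ when $\mathcal Y\subset\mathbb R^{d'}$ and the dimensions are large. We know of no earlier sharp rate or limit law for continuous measures and general exponents.

Extremal sets and their estimation were used for functional data by Dette, Kokot and Aue (2020); see Cárcamo, Cuevas and Rodríguez (2020) for the underlying differentiability. Sampling of quadratic problems with finitely many labels, such as Max-Cut, was recently analysed by Bender and Krauthgamer (2026), Bei and Wu (2026) and He (2026). The last of these uses symmetrization with a ghost sample, as we do. Our minimax bound uses the moment matching method of Lepski, Nemirovski and Spokoiny (1999), and Niles-Weed and Rigollet (2022) give a related bound for Wasserstein distances.

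## 2 Transport potentials and $C(T)$-valued random variables

We write $\mu f=\int f\,d\mu$, and $N(\varepsilon,\cdot)$ denotes covering numbers, taken in the sup-norm for function classes unless stated otherwise.

**Assumption 2.1.**

- (A1) $\mathcal X=[0,A]^d$ with the Euclidean metric, and $\mathcal Y$ is a compact metric space of diameter at most $A$.
- (A2) $N(\varepsilon,\mathcal Y)=O(\varepsilon^{-\vartheta})$ for some $\vartheta<\infty$.

Condition (A1) is assumed throughout. It covers every compactly supported $\mu$ on $\mathbb R^d$. The constants $c,C>0$ depend only on $d,p,q,A$ and, where (A2) is used, on the constants in that condition.

Let $\mathcal Z=\mathcal X\times\mathcal Y$, and let $K(z,z')$ be the integrand in (1.1). This kernel is symmetric, bounded and Lipschitz continuous. Put
$$
K\gamma=\int K(\cdot,z')\,d\gamma(z'),\qquad Q(\pi)=\int K\pi\,d\pi .
$$
Fix functions $e_1,e_2,\dots$ whose span is dense in $C(\mathcal Z)$, such that each $e_j$ is bounded by $1$, is $1$-Lipschitz, and has a Hessian in $x$ of norm at most $1$. Rescaled products of monomials in $x$ with Lipschitz functions of $y$ have these properties. Then
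$$
|\pi-\pi'|^2=\sum_j2^{-j}(\pi e_j-\pi'e_j)^2
$$
defines a metric for weak convergence of probability measures on $\mathcal Z$. Consider the compact class of costs
$$
\mathcal U=\Big\{K\gamma+\sum_j2^{-j}w_je_j:\ \gamma\ge0,\ \gamma(\mathcal Z)=2,\ |w_j|\le2\Big\}.
$$
Our index set $T$ consists of all triples $\tau=(u,\varphi,\psi)$ with $u\in\mathcal U$ and
$$
\varphi(x)=\min_y\{u(x,y)-\psi(y)\},\qquad\psi(y)=\min_x\{u(x,y)-\varphi(x)\},\qquad\varphi(0)=0.\tag{2.1}
$$
All components are uniformly bounded and uniformly Lipschitz. Hence $T$ is compact under the sum of the three sup-norms.

We call $\tau$ *optimal for* $(\mu,\nu)$ if $\pi u=\mu\varphi+\nu\psi$ for some $\pi\in\Pi(\mu,\nu)$. Since $\varphi(x)+\psi(y)\le u(x,y)$, these $\pi$ are then exactly the minimizers of $\pi u$ over $\Pi(\mu,\nu)$. By Kantorovich duality (Santambrogio, 2015, Chapter 1), every $u\in\mathcal U$ is the first component of a triple that is optimal for $(\mu,\nu)$. Compactness of the set of probability measures on $\mathcal Z$ shows that optimality is preserved under limits of $(\tau,\mu,\nu)$.

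The following result takes the place of a dual formula for (1.1).

**Proposition 2.1.** *Let $\mu,\mu'$ and $\nu,\nu'$ be probability measures on $\mathcal X$ and $\mathcal Y$, and let $\pi'\in\Pi(\mu',\nu')$. There are $\pi\in\Pi(\mu,\nu)$ and a triple $\tau\in T$, optimal for $(\mu,\nu)$, such that*
$$
u=K(\pi+\pi')+\sum_j2^{-j}(\pi e_j-\pi'e_j)e_j\tag{2.2}
$$
*and*
$$
Q(\pi)-Q(\pi')+|\pi-\pi'|^2\le(\mu-\mu')\varphi+(\nu-\nu')\psi .\tag{2.3}
$$
*In particular,*
$$
|D(\mu,\nu)-D(\mu',\nu')|\le\sup_{\tau\in T}\big|(\mu-\mu')\varphi+(\nu-\nu')\psi\big|.\tag{2.4}
$$

Thus $\sqrt{m+n}\,|\hat D-D|$ is at most the sup-norm of the $C(T)$-valued random variable
$$
\mathbb G_{m,n}(\tau)=\sqrt{m+n}\,\big\{(\mu_m-\mu)\varphi+(\nu_n-\nu)\psi\big\}.
$$

**Theorem 2.1.** *Under (A2) there is $\beta<2$ such that*
$$
\log N(\varepsilon,T)\le C(\varepsilon^{-d/\kappa}+\varepsilon^{-\beta}),\qquad0<\varepsilon\le1.\tag{2.5}
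$$
*If in addition $d<2\kappa$ and $m/(m+n)\to\lambda\in(0,1)$, then $\mathbb G_{m,n}$ converges weakly in $C(T)$ to a centred Gaussian process $\mathbb G$ with*
$$
\operatorname{Cov}(\mathbb G(\tau),\mathbb G(\tau'))=\frac{\operatorname{Cov}_\mu(\varphi,\varphi')}{\lambda}+\frac{\operatorname{Cov}_\nu(\psi,\psi')}{1-\lambda}.
$$

## 3 The rate of convergence

### 3.1 Upper bounds

**Theorem 3.1.** *Let $p,q\ge1$ and $m,n\ge2$. The following bounds hold for all $\mu$ and $\nu$.*

1. *Under (A2), $\ \mathbb E|\hat D-D|\le C(r_m+r_n)$.*
2. *Without (A2), $\ \mathbb E|\hat D-D|\le C(r_m+r_n+n^{-1/2}\log^2n)$, where $C$ depends only on $d,p,q,A$.*

If both spaces are Euclidean, we may take for $d$ the smaller dimension. For $d>2\kappa$ the second bound is of order $r_m+r_n$, so the space $\mathcal Y$ enters only through its diameter. When $D>0$, the same rates hold for the distance itself, because $|\hat D^{1/p}-D^{1/p}|\le D^{1/p-1}|\hat D-D|$.

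### 3.2 Lower bounds

**Theorem 3.2.** *Let $p,q\ge1$, $\mathcal X=\mathcal Y=[0,2]^d$ and $\epsilon>0$. For all sufficiently large $m$ and all $n\ge m$,*

1. $\displaystyle\sup_{\mu,\nu}\mathbb E|\hat D-D|\ge c\max\{m^{-1/2},m^{-\kappa/d}\}$,
2. $\displaystyle\inf_{\tilde D}\sup_{\mu,\nu}\mathbb E|\tilde D-D|\ge c_\epsilon\max\{m^{-1/2},m^{-\kappa/d-\epsilon}\}$, *where the infimum runs over all estimators.*

The two theorems give the exact worst-case order of the error of $\hat D$ for $d\ne2\kappa$, and the minimax exponent for every $d$. We do not decide whether the logarithm at $d=2\kappa$ is needed, or whether another estimator gains a subpolynomial factor for $d>2\kappa$.

## 4 Inference in low dimension

In this section we assume (A2), $d<2\kappa$ and $m/(m+n)\to\lambda\in(0,1)$. For $p>3/2$ the condition on the dimension reads $d\le3$.

### 4.1 The limit distribution

Let $\Pi^*$ be the set of minimizers in (1.1). The *extremal set* is the non-empty compact set
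$$
\mathcal E=\bigcup_{\pi\in\Pi^*}\mathcal E_\pi,\qquad\mathcal E_\pi=\{\tau\in T:\ u=2K\pi,\ \tau\text{ is optimal for }(\mu,\nu)\}.
$$

**Assumption 4.1.**

- (B1) If $\pi\in\Pi^*$ and $\tau,\tau'\in\mathcal E_\pi$, then $\varphi-\varphi'$ is constant on $\operatorname{supp}\mu$ and $\psi-\psi'$ is constant on $\operatorname{supp}\nu$.
- (B2) $\operatorname{Var}\mathbb G(\tau)>0$ for all $\tau\in\mathcal E$.

The optimal coupling need not be unique. Both conditions can be checked without solving (1.1).

**Proposition 4.1.** *Let $p>1$.*

1. *If $\operatorname{supp}\mu$ is the closure of a connected open subset of $\mathbb R^d$, then (B1) holds.*
2. *If $\mathcal Y$ is a Euclidean cube, $\mu$ and $\nu$ have Lebesgue densities and $D>0$, then (B2) holds.*

**Theorem 4.1.** *Under (B1),*
$$
\sqrt{m+n}\,(\hat D-D)\xrightarrow{\ \mathcal D\ }Z=\min_{\tau\in\mathcal E}\mathbb G(\tau).
$$

In particular, the limit is normal if (1.1) has a unique minimizer.

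### 4.2 Relevant hypotheses

The law of $Z$ depends on the unknown set $\mathcal E$. Choose $c_{m,n}\to\infty$ with $c_{m,n}/\sqrt{m+n}\to0$. Let $\hat{\mathcal E}$ be the set of all $\tau\in T$ that are optimal for $(\mu_m,\nu_n)$ and satisfy $u=2K\pi$ for some $\pi\in\Pi(\mu_m,\nu_n)$ with
$$
Q(\pi)\le\hat D+c_{m,n}/\sqrt{m+n}.
$$
With independent standard normal multipliers $\xi_i^{(r)},\zeta_j^{(r)}$, $r=1,\dots,R$, define
$$
\hat{\mathbb B}^{(r)}(\tau)=\sqrt{m+n}\,\Big\{\frac1m\sum_{i=1}^m\xi_i^{(r)}\big(\varphi(X_i)-\mu_m\varphi\big)+\frac1n\sum_{j=1}^n\zeta_j^{(r)}\big(\psi(Y_j)-\nu_n\psi\big)\Big\}
$$
and $\hat Z^{(r)}=\min_{\tau\in\hat{\mathcal E}}\hat{\mathbb B}^{(r)}(\tau)$. Suppose that $\ell=\lceil(1-\alpha)(R+1)\rceil\le R$, and let $\hat Z^{\{\ell\}}$ be the $\ell$th smallest of these statistics. We reject the null hypothesis in (1.3) if
$$
\hat D>\Delta+\hat Z^{\{\ell\}}/\sqrt{m+n}.\tag{4.1}
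$$

**Theorem 4.2.**

1. *If $D=\Delta$ and Assumption 4.1 holds, the probability of (4.1) tends to $1-\ell/(R+1)$. This limit is at most $\alpha$, with equality if $\alpha(R+1)$ is an integer. If $D<\Delta$, the probability tends to $0$.*
2. *If $D>\Delta$, the probability of (4.1) tends to $1$.*

These statements are pointwise in $(\mu,\nu)$. Like $\hat D$ itself, the test requires global optimization of a non-convex problem, and we do not address its computation.

## 5 Appendix: Proofs of main results

### 5.1 Proof of Proposition 2.1

For $\pi\in\Pi(\mu,\nu)$ let $u_\pi\in\mathcal U$ be the function in (2.2). The map $\pi\mapsto u_\pi$ is continuous from the weak topology to $C(\mathcal Z)$. Therefore
$$
\pi\mapsto\operatorname*{arg\,min}_{\sigma\in\Pi(\mu,\nu)}\sigma u_\pi
$$
has a closed graph and non-empty convex values. Such a correspondence on a compact convex subset of a locally convex Hausdorff space has a fixed point (Glicksberg, 1952).

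Let $\pi$ be a fixed point, and let $\tau=(u_\pi,\varphi,\psi)$ be optimal for $(\mu,\nu)$. Then $\pi u_\pi=\mu\varphi+\nu\psi$, while $\pi'u_\pi\ge\mu'\varphi+\nu'\psi$. By the symmetry of $K$,
$$
(\pi-\pi')u_\pi=Q(\pi)-Q(\pi')+|\pi-\pi'|^2,
$$
which proves (2.3). To obtain (2.4), choose $\pi'$ with $Q(\pi')=D(\mu',\nu')$, use $Q(\pi)\ge D(\mu,\nu)$, and then exchange the two pairs of marginals. ∎

### 5.2 Proof of Theorem 2.1

**Step 1: the potentials on $\mathcal X$.** Let $\Phi$ be the set of all second components of $T$. We show, without using (A2), that
$$
\log N(\varepsilon,\Phi)\le C\varepsilon^{-d/\kappa}.\tag{5.1}
$$
Put $g(t)=|t|^p$ if $p\ge2$, and $g(t)=(t^2+\varepsilon^{2/p})^{p/2}$ if $p<2$. On the bounded range of arguments that occurs below,
$$
|g(t)-|t|^p|\le\varepsilon,\qquad g'(0)=0,\qquad|g'|\le C,\qquad0\le g''\le H:=C\varepsilon^{1-2/\kappa},
$$
and we may assume $H\ge1$.

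For $b\in[0,A^q]$ and $0<s\le A\sqrt d$, let $f(s)=g(s^q-b)$. Since $g'(s^q-b)\le g'(s^q)\le Hs^q$ and $q\ge1$, we have
$$
f'(s)\le qHs^{2q-1}\le CHs,\qquad f''(s)\le(2q^2-q)Hs^{2q-2}\le CH.
$$
Hence $f(s)-CHs^2$ is concave and non-increasing. Composing it with the convex function $\|x-x'\|$ shows that $x\mapsto f(\|x-x'\|)-CH\|x\|^2$ is concave for every $x'$.

Given $\tau\in T$, replace $|\cdot|^p$ by $g$ in the definition of $u$ and call the result $\tilde u$. Let $\tilde\varphi(x)=\min_y\{\tilde u(x,y)-\psi(y)\}$. Then $\|\tilde\varphi-\varphi\|_\infty\le2\varepsilon$. Integrals against $\gamma\ge0$ and minima preserve concavity. So $\tilde\varphi-CH\|x\|^2$ is concave, and its sup-norm and Lipschitz constant are $O(H)$.

By Bronshtein (1976), the concave functions on a fixed cube in $\mathbb R^d$ with sup-norm and Lipschitz constant at most $1$ have entropy $O(\varepsilon^{-d/2})$. This gives the bound $C(H/\varepsilon)^{d/2}=C\varepsilon^{-d/\kappa}$, and (5.1) follows.

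**Step 2: the costs.** Truncating the series and rounding the coefficients shows that the functions $\sum_j2^{-j}w_je_j$ have entropy at most $C\log^2(e/\varepsilon)$. For the functions $K\gamma$ we use Maurey's sampling argument at two scales; compare Carl, Kyrezi and Pajor (1999).

Let $\vartheta'=d+\vartheta$ and $\eta=\varepsilon^{2/(\vartheta'+2)}$. Let $z\mapsto\bar z$ be a measurable rounding to an $\eta$-net of $\mathcal Z$ with at most $C\eta^{-\vartheta'}$ points, and write
$$
K\gamma=\int K(\cdot,\bar z)\,d\gamma(z)+\int\{K(\cdot,z)-K(\cdot,\bar z)\}\,d\gamma(z).
$$
The first term is determined by one weight for each point of the net. These terms therefore have entropy at most $C\eta^{-\vartheta'}\log(e/\varepsilon)$.

The integrand of the second term is bounded by $C\eta$. Draw $k=\lceil C\eta^2\varepsilon^{-2}\log(e/\varepsilon)\rceil$ independent points $z_i$ from $\gamma/2$. Apply Hoeffding's inequality with a union bound over an $\varepsilon$-net of $\mathcal Z$, and use Lipschitz continuity off the net. For some realization, the second term is then uniformly within $C\varepsilon$ of
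$$
\frac2k\sum_{i=1}^k\{K(\cdot,z_i)-K(\cdot,\bar z_i)\}.
$$
Up to a further error $C\varepsilon$, this function is specified by $2k$ points from the two nets. The second terms thus have entropy at most $Ck\log(e/\varepsilon)$.

Since $\eta^{-\vartheta'}=\eta^2\varepsilon^{-2}=\varepsilon^{-2\vartheta'/(\vartheta'+2)}$, we obtain $\log N(\varepsilon,\mathcal U)\le C\varepsilon^{-\beta}$ for a fixed $\beta$ strictly between $2\vartheta'/(\vartheta'+2)$ and $2$. Finally, (2.1) gives
$$
\|\psi-\psi'\|_\infty\le\|u-u'\|_\infty+\|\varphi-\varphi'\|_\infty,
$$
and (2.5) follows.

**Step 3: weak convergence.** We use the theorem of Jain and Marcus (1975). It states that a centred, square integrable $C(T)$-valued random variable with a square integrable Lipschitz constant satisfies the central limit theorem if $\int_0^1\sqrt{\log N(\varepsilon,T)}\,d\varepsilon<\infty$. For $d<2\kappa$ the integral is finite by (2.5). The maps $\tau\mapsto\varphi(X_1)-\mu\varphi$ and $\tau\mapsto\psi(Y_1)-\nu\psi$ are bounded and $2$-Lipschitz. The assertion now follows from the independence of the samples. ∎

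### 5.3 Proof of Theorem 3.1

Let $s_1,\dots,s_n$ be independent random signs. For a uniformly bounded class $\mathcal F$ and fixed points $Y_i$, Dudley's chaining bound (van der Vaart and Wellner, 1996, Section 2.2) gives, for every $\delta\in(0,1]$,
$$
\mathbb E_s\sup_{f\in\mathcal F}\Big|\frac1n\sum_is_if(Y_i)\Big|\le C\delta+\frac C{\sqrt n}\int_\delta^1\sqrt{1+\log N(\varepsilon,\mathcal F,L^2(\nu_n))}\,d\varepsilon.\tag{5.2}
$$
We take $\delta=\max\{n^{-1/2},n^{-\kappa/d}\}$. The entropy bound (2.5) then makes the right-hand side $O(r_n)$, and the same applies to the first sample. Part 1 follows from (2.4) and symmetrization.

For part 2, note that in both applications of Proposition 2.1 the measure $\gamma=\pi+\pi'$ has $\mathcal Y$-marginal $\nu+\nu_n$. For a measure $\omega$ on $\mathcal Y$, let $\mathcal H(\omega)$ consist of the functions
$$
y\mapsto\min_x\Big\{K\gamma(x,y)+\sum_j2^{-j}w_je_j(x,y)-\varphi(x)\Big\},
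$$
where $\varphi\in\Phi$, $|w_j|\le2$, and $\gamma\ge0$ has $\mathcal Y$-marginal at most $\omega$. Then
$$
|\hat D-D|\le\sup_{\varphi\in\Phi}|(\mu_m-\mu)\varphi|+\sup_{\psi\in\mathcal H(\nu+\nu_n)}|(\nu_n-\nu)\psi|.
$$
The first term has expectation $O(r_m)$ by (5.1).

The class in the second term depends on the sample. Let $\nu_n'$ be the empirical measure of an independent copy $Y_1',\dots,Y_n'$, and put $\omega=\nu+\nu_n+\nu_n'$. The measure $\omega$ is unchanged if $Y_i$ and $Y_i'$ are exchanged. By Jensen's inequality, the expectation of the second term is therefore at most
$$
\mathbb E\sup_{\psi\in\mathcal H(\omega)}|(\nu_n-\nu_n')\psi|\le2\,\mathbb E\sup_{\psi\in\mathcal H(\omega)}\Big|\frac1n\sum_is_i\psi(Y_i)\Big|.
$$

Condition on the $Y_i$ and $Y_i'$. We bound the entropy of the functions $K\gamma$ in the seminorm $\|v\|_n^2=n^{-1}\sum_i\max_xv(x,Y_i)^2$. Write
$$
\gamma(dx,dy)=f(y)\,\gamma(dx\,|\,y)\,\omega(dy),\qquad0\le f\le1.
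$$
Draw $k=\lceil\varepsilon^{-2}\log(e/\varepsilon)\rceil$ independent points $y_j$ from $\omega/3$, whose law does not depend on $\gamma$. Given these, draw independently $b_j\sim\text{Bernoulli}(f(y_j))$ and $x_j\sim\gamma(\cdot\,|\,y_j)$. Round $x_j$ to a point $\bar x_j$ of an $\varepsilon$-net of $\mathcal X$, and set
$$
v=\frac3k\sum_{j=1}^kb_jK(\cdot,(\bar x_j,y_j)).
$$
The mean of $v$ is uniformly within $C\varepsilon$ of $K\gamma$, and $v$ is $C$-Lipschitz in $x$. Hoeffding's inequality and a union bound over the net in $x$ give
$$
\mathbb E\|v-K\gamma\|_n^2\le C\varepsilon^2+Ck^{-1}\log(e/\varepsilon)\le C_1^2\varepsilon^2 .
$$
Hence $\|v-K\gamma\|_n\le2C_1\varepsilon$ with probability at least $3/4$.

Consider a finite family of functions $K\gamma$ with mutual distances greater than $4C_1\varepsilon$. By averaging, there is one realization of $(y_j)$ for which at least three quarters of them lie within $2C_1\varepsilon$ of some $v$. These $v$ are distinct, and at most $(1+C\varepsilon^{-d})^k$ functions $v$ can be formed from this realization. The family therefore has log-cardinality at most $C\varepsilon^{-2}\log^2(e/\varepsilon)$.

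A minimum over $x$ is $1$-Lipschitz for the sup-norm in $x$. Together with (5.1) and the first bound of Step 2 above, this yields
$$
\log N(\varepsilon,\mathcal H(\omega),L^2(\nu_n))\le C\big\{\varepsilon^{-d/\kappa}+\varepsilon^{-2}\log^2(e/\varepsilon)\big\}.
$$
Now (5.2) gives the bound $C(r_n+n^{-1/2}\log^2n)$. ∎

### 5.4 Proof of Theorem 3.2

**Step 1: the parametric bound.** Let $\nu$ be a point mass, and let $\mu$ put masses $t$ and $1-t$ on two points at distance $1$. Then $D=2t(1-t)$. For $t=1/4$ and $t=1/4+m^{-1/2}/8$, the laws of the data have Kullback–Leibler divergence at most $1/12$. Le Cam's two-point method gives the lower bound $cm^{-1/2}$ for every estimator. From now on we may assume $d>2\kappa$.

**Step 2: a reduction.** Define
$$
F(a,b)=\begin{cases}|a-b|^p&\text{if } p\le2,\\ |2b-a|^p+a^p-2b^p&\text{if } p>2.\end{cases}
$$
For $a,b\in[0,d^{q/2}]$ we have
$$
b^{p-\kappa}|a-b|^\kappa\le F(a,b)\le C|a-b|^\kappa.\tag{5.3}
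$$
Indeed, for $p>2$ and $h=b-a$, $F$ is the second difference $|b+h|^p+|b-h|^p-2b^p$. It is $O(h^2)$, and it is at least $2(b^2+h^2)^{p/2}-2b^p\ge pb^{p-2}h^2$.

For measures on $[0,1]^d$, let $D_F(\mu,\nu)$ be defined as in (1.1), with integrand $F(a,b)$, where $a=\|x-x'\|^q$ and $b=\|y-y'\|^q$. If $p\le2$, then $D_F=D$. If $p>2$ and $\nu^*$ is the image of $\nu$ under $y\mapsto2^{1/q}y$, then
$$
D(\mu,\nu^*)=D_F(\mu,\nu)+2I(\nu)-I(\mu),\qquad I(\mu)=\iint\|x-x'\|^{pq}\,d\mu\,d\mu .
$$
The empirical versions of $I(\mu)$ and $I(\nu)$ have mean absolute error $O(m^{-1/2})$. This is negligible for small $\epsilon$, because $\kappa/d<1/2$. It thus suffices to prove both assertions for $D_F$.

**Step 3: proof of part 1.** Let $\mu=\nu$ be uniform on $[0,1]^d$, so that $D_F(\mu,\nu)=0$. Put $S=[1/4,3/4]^d$. For $j=0,\dots,d$, let $S_j$ be the set of points of the unit cube within distance $1/(8\sqrt d)$ of the origin (for $j=0$) or of the $j$th unit vector. Choose $v>0$ such that all these sets have volume at least $2v$. With probability tending to one, each has $\nu_n$-mass at least $v$.

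Points of $S$ are at distance at least $1/8$ from every $S_j$. If $y_j'\in S_j$, the matrix with rows $y_j'-y_0'$, $j\ge1$, is within $1/4$ of the identity in operator norm. Taking differences of squared distances therefore gives
$$
\|y-\tilde y\|\le C\max_j\big|\|y-y_j'\|^q-\|\tilde y-y_j'\|^q\big|,\qquad y,\tilde y\in S .
$$
Call $z_j'=(x_j',y_j')$, $j=0,\dots,d$, *anchors* if the $x_j'$ and $y_j'$ are sample points and $y_j'\in S_j$. For given anchors, the set
$$
V=\bigcup_{i\le m}\Big\{y\in S:\ \big|\|y-y_j'\|^q-\|X_i-x_j'\|^q\big|\le\delta\ \text{ for all }j\Big\}
$$
has volume at most $m(C\delta)^d$. This is at most $v/8$ for $\delta=cm^{-1/d}$.

Fix the indices of the anchors, and condition on the anchors and the first sample. By Hoeffding's inequality for the remaining $Y_i$, the event $\nu_n(V)\ge v/2$ has probability at most $e^{-cn}$ for large $n$. There are at most $n^{2d+2}$ choices of indices. So with probability tending to one, $\nu_n(V)<v/2$ for all anchors.

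On these events let $\pi\in\Pi(\mu_m,\nu_n)$. Call $(z,z')$ *bad* if $y\in S$, $y'\in\bigcup_jS_j$ and $|a-b|>\delta$, and let $\eta$ be the $\pi\otimes\pi$-measure of the bad pairs. For each $j$ there is an atom $z_j'$ of $\pi$ with $y_j'\in S_j$ and $\pi\{z:(z,z_j')\text{ is bad}\}\le\eta/v$. An atom $z$ with $y\in S$ that forms no bad pair with these anchors has $y\in V$. Hence
$$
v\le\nu_n(S)\le v/2+(d+1)\eta/v,
$$
so that $\eta\ge c$. By (5.3), $F\ge c\delta^\kappa$ on bad pairs. Thus $D_F(\mu_m,\nu_n)\ge cm^{-\kappa/d}$ with probability tending to one.

**Step 4: a family of alternatives.** Let $k\ge8$ be even. Split the grid $\{1/k,\dots,1\}^d$ into $M=k^d/2$ pairs of neighbours. For $\theta\in[-1,1]^M$, let $\mu^\theta$ give the masses $(1\pm\theta_i)/(2M)$ to the $i$th pair. Put $\bar\theta=M^{-1}\sum_i|\theta_i|$. We claim that
$$
c_1k^{-\kappa}\bar\theta\le D_F(\mu^\theta,\mu^0)\le C_2k^{-\kappa}\bar\theta.\tag{5.4}
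$$
The upper bound follows from (5.3) by moving mass $\bar\theta/2$ over the distance $1/k$.

For the lower bound, take any coupling $\pi$. Draw $x\sim\mu^\theta$, then $y,\tilde y$ independently from $\pi(\cdot\,|\,x)$, and independently $(x',y')\sim\pi$. With $\tilde b=\|\tilde y-y'\|^q$, (5.3) gives
$$
F(a,b)+F(a,\tilde b)\ge c\min\{b,\tilde b\}^{p-\kappa}|b-\tilde b|^\kappa .
$$
If $x$ is the heavier point of the $i$th pair, every atom of $\pi(\cdot\,|\,x)$ has mass at most $1/(1+|\theta_i|)$. Therefore $\mathbb P(y\ne\tilde y)\ge\bar\theta/2$.

A slab of half-width $c_0=1/(16\sqrt d)$ has $\mu^0$-mass at most $1/8+1/k\le1/4$. So, given $y\neq\tilde y$, with probability at least $1/4$ the point $y'$ is farther than $c_0$ from $y$, from $\tilde y$ and from their bisecting hyperplane. In that case $\min\{b,\tilde b\}\ge c$, and the two squared distances differ by at least $2c_0/k$, so that $|b-\tilde b|\ge c/k$. Taking expectations proves (5.4).

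**Step 5: proof of part 2.** Fix an integer $L\ge1$. Consider the nodes $t_0=0$, $t_1=\eta$ and $t_j=j/(L+1)$ for $2\le j\le L+1$, with weights $\omega_j=\prod_{i\ne j}(t_j-t_i)^{-1}$. These weights annihilate polynomials of degree at most $L$. As $\eta\to0$, the weights $\omega_0$ and $\omega_1$ have opposite signs and order $1/\eta$, while the others stay bounded.

Normalizing the two sign classes gives two laws for $t$ with the same first $L$ moments. Let $P_1$ and $P_0$ be the corresponding laws of $\pm\sqrt t$ with a fair sign, where $P_1$ belongs to the class containing $t_1$. They also share their first $L$ moments, and
$$
\int|s|\,dP_1(s)\ge c_L\,\eta^{-1/2}\int|s|\,dP_0(s).
$$
Fix $\eta$ so small that $c_1\int|s|\,dP_1>C_2\int|s|\,dP_0$.

Let $\nu=\mu^0$, and draw the $\theta_i$ independently from $P_0$ or from $P_1$. By (5.4) and the law of large numbers, the values of $D_F$ under the two priors lie, with probability tending to one, in two fixed intervals at distance $c_Lk^{-\kappa}$.

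Each observation $X_i$ falls into a uniformly distributed pair, whatever $\theta$ is. If no pair receives more than $L$ observations, the conditional law of the data involves only the first $L$ moments of the prior. The total variation distance of the two mixtures is therefore at most $m^{L+1}/M^L$. Take the smallest admissible $k$ with $M\ge4m^{1+1/L}$, so that this distance is at most $1/4$. Le Cam's method gives the lower bound $c_Lk^{-\kappa}\ge c_L'm^{-(1+1/L)\kappa/d}$. Choosing $L$ large completes the proof. ∎

### 5.5 Proof of Proposition 4.1

Let $\pi\in\Pi^*$ and $u=2K\pi$. Differentiating $Q$ along segments that start at $\pi$ shows that $\pi$ minimizes $\sigma u$ over $\sigma\in\Pi(\mu,\nu)$. Hence every $\tau\in\mathcal E_\pi$ satisfies $\varphi(x)+\psi(y)=u(x,y)$ on $\operatorname{supp}\pi$.

Since $p>1$, dominated convergence shows that $u(\cdot,y)$ is differentiable at each interior point $x$ that is not an atom of $\mu$. If $(x,y)\in\operatorname{supp}\pi$, then $x$ minimizes $u(\cdot,y)-\varphi$. Therefore
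$$
\nabla\varphi(x)=\nabla_xu(x,y)\tag{5.5}
$$
at every such point where $\varphi$ is differentiable.

For part 1, each $x\in\operatorname{supp}\mu$ has a partner $y$ with $(x,y)\in\operatorname{supp}\pi$, by compactness. By (5.5) and Rademacher's theorem, the potentials of any two elements of $\mathcal E_\pi$ have equal gradients almost everywhere on the connected open set. So $\varphi-\varphi'$ is constant on $\operatorname{supp}\mu$. The equality on $\operatorname{supp}\pi$ transfers this to $\psi-\psi'$ on $\operatorname{supp}\nu$. This is the usual uniqueness argument for Kantorovich potentials (Santambrogio, 2015, Chapter 7).

For part 2, suppose that $\operatorname{Var}\mathbb G(\tau)=0$. Then $\varphi$ is constant $\mu$-almost everywhere and $\psi$ is constant $\nu$-almost everywhere. The gradient of a Lipschitz function vanishes almost everywhere on a level set. Hence (5.5) and its analogue in $y$ give $\nabla u=0$ $\pi$-almost everywhere. The kernel $K$ is symmetric and homogeneous of degree $pq$ in $(z,z')$, so Euler's identity yields
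$$
pq\,D=\int\langle z,\nabla u(z)\rangle\,d\pi(z)=0,
$$
a contradiction. ∎

### 5.6 Proof of Theorems 4.1 and 4.2

**Step 1: a deterministic statement.** Assume (B1). Let $t_k\to0$ be positive, and let $\mu_k\to\mu$ and $\nu_k\to\nu$ weakly, with supports contained in those of $\mu$ and $\nu$. Suppose that
$$
h_k(\tau)=t_k^{-1}\{(\mu_k-\mu)\varphi+(\nu_k-\nu)\psi\}
$$
converges to $h$ in $C(T)$. By (B1), $h$ is constant on each $\mathcal E_\pi$. Put $D_k=D(\mu_k,\nu_k)$, so that $|D_k-D|\le t_k\|h_k\|_\infty$ by (2.4). We show that
$$
t_k^{-1}(D_k-D)\to\min_{\mathcal E}h.\tag{5.6}
$$

For the lower bound, let $\pi_k'$ be a minimizer for $D_k$. Proposition 2.1 provides $\pi_k\in\Pi(\mu,\nu)$ and $\tau_k$, optimal for $(\mu,\nu)$, with
$$
Q(\pi_k)-D_k+|\pi_k-\pi_k'|^2\le-t_kh_k(\tau_k).
$$
Since $Q(\pi_k)\ge D$, this implies $t_k^{-1}(D_k-D)\ge h_k(\tau_k)$, and also $Q(\pi_k)\to D$ and $|\pi_k-\pi_k'|\to0$. By (2.2), every limit point $(\pi,\tau)$ of $(\pi_k,\tau_k)$ has $\pi\in\Pi^*$ and $u=2K\pi$. Thus $\tau\in\mathcal E$, and the lower limit in (5.6) is at least $\min_{\mathcal E}h$.

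For the upper bound, fix $\pi\in\Pi^*$ and apply Proposition 2.1 in the other direction. This gives $\pi_k\in\Pi(\mu_k,\nu_k)$ and $\tau_k$, optimal for $(\mu_k,\nu_k)$, with
$$
Q(\pi_k)-D+|\pi_k-\pi|^2\le t_kh_k(\tau_k).
$$
Since $Q(\pi_k)\ge D_k$, we obtain $t_k^{-1}(D_k-D)\le h_k(\tau_k)$ and
$$
Q(\pi_k)-D_k+|\pi_k-\pi|^2\le2t_k\|h_k\|_\infty.\tag{5.7}
$$
Hence $\pi_k\to\pi$, and all limit points of $\tau_k$ lie in $\mathcal E_\pi$. The upper limit in (5.6) is therefore at most the value of $h$ on $\mathcal E_\pi$. Minimizing over $\pi$ proves (5.6).

**Step 2: the estimated extremal set.** Let $c_k\to\infty$ with $c_kt_k\to0$. Define $\mathcal E_k$ like $\hat{\mathcal E}$, using $(\mu_k,\nu_k)$ and the tolerance $c_kt_k$. If $b_k\to b$ in $C(T)$ and $b$ is constant on each $\mathcal E_\pi$, then
$$
\min_{\mathcal E_k}b_k\to\min_{\mathcal E}b.\tag{5.8}
$$
Indeed, all limit points of sequences $\tau_k\in\mathcal E_k$ lie in $\mathcal E$, which bounds the lower limit. Conversely, fix $\pi\in\Pi^*$. By (5.7), the couplings $\pi_k$ constructed there eventually satisfy $Q(\pi_k)\le D_k+c_kt_k$. Triples with cost $2K\pi_k$ that are optimal for $(\mu_k,\nu_k)$ then belong to $\mathcal E_k$. Their limit points lie in $\mathcal E_\pi$, which bounds the upper limit.

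**Step 3: conclusion.** The Jain–Marcus theorem also applies to the summands of Section 5.2 multiplied by $\xi_i^{(r)}$ and $\zeta_j^{(r)}$. Replacing the true means by the empirical ones changes the resulting processes by $o_{\mathbb P}(1)$. Coordinatewise tightness and the multivariate central limit theorem therefore give
$$
(\mu_m,\nu_n,\mathbb G_{m,n},\hat{\mathbb B}^{(1)},\dots,\hat{\mathbb B}^{(R)})\rightsquigarrow(\mu,\nu,\mathbb G,\mathbb G^{(1)},\dots,\mathbb G^{(R)}),
$$
where the $\mathbb G^{(r)}$ are independent copies of $\mathbb G$. Under (B1), the bootstrap processes are almost surely constant on each $\mathcal E_\pi$. The set $\hat{\mathcal E}$ has a closed graph as a function of $(\mu_m,\nu_n)$, so the minima $\hat Z^{(r)}$ are measurable. Skorokhod's representation theorem, (5.6) and (5.8) now yield
$$
\big(\sqrt{m+n}\,(\hat D-D),\hat Z^{(1)},\dots,\hat Z^{(R)}\big)\xrightarrow{\ \mathcal D\ }(Z,Z^{(1)},\dots,Z^{(R)})
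$$
with independent copies $Z^{(r)}$ of $Z$. This proves Theorem 4.1.

Under (B2), the variance of $\mathbb G$ is bounded away from zero on the compact set $\mathcal E$. The maximum of a continuous centred Gaussian process with this property has no atoms (Chernozhukov, Chetverikov and Kato, 2015, Theorem 3). So $Z$ has a continuous law, and its rank among $Z,Z^{(1)},\dots,Z^{(R)}$ is uniform. For $D=\Delta$, the probability of (4.1) therefore tends to $(R+1-\ell)/(R+1)$.

Finally, with or without Assumption 4.1, $\sqrt{m+n}\,|\hat D-D|\le\|\mathbb G_{m,n}\|_\infty$ and $|\hat Z^{(r)}|\le\|\hat{\mathbb B}^{(r)}\|_\infty$ are bounded in probability. If $D\ne\Delta$, then $\sqrt{m+n}\,(D-\Delta)\to\pm\infty$, and the remaining assertions of Theorem 4.2 follow. ∎
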